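\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Hardy uniqueness on metric trees]{The sharp Hardy uniqueness principle for the Schr\"odinger equation on metric trees of sub-Gaussian growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hardy's uniqueness principle for the Schr\"odinger equation, with the sharp constant $1/16$ and a bounded time-independent potential, on every leafless metric tree whose volume function satisfies $\liminf r^{-2}\log v(r)=0$. No symmetry and no bounds on the degrees or edge lengths are assumed. On regular trees the growth condition is also necessary. We settle the equality case on trees with finitely many edges, and we show that finitely many cycles and leaves contribute only compactly supported eigenfunctions, while infinitely many can destroy the principle. The second part treats time-dependent potentials, again with the sharp constant, which is new even on star-shaped graphs.
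\end{abstract}

\maketitle

\section{Introduction}

Write $\hat f(\xi)=(2\pi)^{-1/2}\int_\R e^{-ix\xi}f(x)\,dx$. By a theorem of Hardy \cite{H}, the bounds $f=O(e^{-ax^2})$ and $\hat f=O(e^{-b\xi^2})$ force $f=0$ if $ab>1/4$, and force $f$ to be a Gaussian if $ab=1/4$. In the first case one may use $L^p$ bounds instead \cite{CP}, or impose the decay on a half-line only \cite{N}. In dynamical terms, a free Schr\"odinger wave with
\begin{equation}\label{pointwise}
|u(0,x)|\le Ce^{-\alpha|x|^2},\qquad |u(1,x)|\le Ce^{-\beta|x|^2}
\end{equation}
is zero when $\alpha\beta>1/16$. Here and below $\alpha,\beta>0$. Escauriaza, Kenig, Ponce and Vega extended this Hardy uniqueness principle (HUP) to a class of potentials on $\R^n$, first for $\alpha\beta>1/4$ \cite{EKPV1} and then for $\alpha\beta>1/16$ \cite{EKPV2}. A half-space version appears in \cite{EKPV3}. There are analogues on hyperbolic space, for $\alpha=\beta>1/2$ \cite{MSZ}, and on combinatorial graphs \cite{A,FJ}.

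We study the equation
\begin{equation}\label{eq}
u_t=i(\Delta_\Gamma+V)u\quad\text{in }[0,1]\times\Gamma,
\end{equation}
where $\Gamma$ is a connected metric graph and $\Delta_\Gamma$ is the Laplacian with Kirchhoff conditions. We fix a root vertex $o$, put $|x|=d(o,x)$, and assume that every ball meets finitely many edges. Edges may be half-lines. The total length of $\{|x|\le r\}$ is denoted by $v(r)$. A tree is \emph{leafless} if no vertex other than the root has degree one. It is \emph{regular} if, in addition, the edge lengths and the numbers of children depend only on the generation.

The closest earlier work is that of Fern\'andez-Bertolin, Grecu and Ignat \cite{FGI}. Their main theorem is the HUP for $V=0$ and $\alpha\beta>1/16$ on regular trees with finitely many generations. It is proved by averaging over the generations, which requires the symmetry of the tree. They also allow potentials on a star with $N$ edges, provided that $\alpha\beta>\frac14$ for even $N$ and $\alpha\beta>\frac14(1+\frac1m)^4$ for $N=2m+1$, and they point out that this is not sharp. We know of no later improvement of either result.

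Our main theorem dispenses with both symmetry and finiteness. We say that $u$ solves \eqref{eq} \emph{away from the root} if no condition is imposed at $o$ (see Section~\ref{prelim}), and we relax \eqref{pointwise} to
\begin{equation}\label{decay}
e^{\alpha|x|^2}u(0)\in L^p(\Gamma),\quad e^{\beta|x|^2}u(1)\in L^q(\Gamma)\quad\text{for some }1\le p,q\le\infty .
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be a leafless tree such that
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log v(r)}{r^2}=0,
\end{equation}
let $V=V(x)$ be bounded and complex-valued, and let $\alpha\beta>1/16$. If $u\in C([0,1],L^2(\Gamma))$ solves \eqref{eq} away from the root and satisfies \eqref{decay}, then $u\equiv0$.
\end{theorem}

All leafless trees of at most exponential growth are covered. As nothing is required at the root, the theorem also applies to a single branch of a larger graph: decay on that branch makes the solution vanish there. The next two results show that the growth condition and the constant are optimal.

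\begin{theorem}\label{regular}
Let $\Gamma$ be a regular tree, with finitely or infinitely many generations. Then \eqref{growth} holds if and only if, whenever $\alpha\beta>1/16$, the only free wave $u=e^{it\Delta_\Gamma}u_0$ satisfying \eqref{pointwise} is $u\equiv 0$.
\end{theorem}

For $\Re\omega>0$ let $\mathcal P_\omega=e^{\omega\Delta_\Gamma}\delta_o$ be the heat kernel with pole at the root.

\begin{theorem}\label{endpoint}
Let $\Gamma$ be a leafless tree, $\alpha\beta=1/16$ and $\omega=1/(4\alpha+i)$. The free wave $u(t)=\mathcal P_{\omega+it}$ satisfies \eqref{pointwise}. If $\Gamma$ has finitely many edges, every free wave satisfying \eqref{pointwise} is a multiple of it.
\end{theorem}

Cycles and leaves can carry compactly supported eigenfunctions, which obviously violate the HUP. One may hope that there is no other obstruction. This is true for finitely many cycles and leaves, and false in general.

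\begin{theorem}\label{graphs}
\begin{enumerate}
\item[(i)] Let $\Gamma$ have finitely many cycles and leaves and satisfy \eqref{growth}. Let $H=-\Delta_\Gamma-V(x)$, with $V$ real and bounded, and allow arbitrary self-adjoint coupling conditions at finitely many vertices. There is a ball $B$ with the following property: if $u=e^{-itH}u_0$ satisfies \eqref{decay} with $\alpha\beta>1/16$, then $u_0$ lies in the closed span of the eigenfunctions of $H$ supported in $B$.
\item[(ii)] There is a tree with $v(r)=O(r)$ carrying a nonzero free wave which satisfies \eqref{pointwise} for all $\alpha,\beta$ and is orthogonal to all compactly supported eigenfunctions.
\item[(iii)] For any $\alpha,\beta$ there is a periodic graph without leaves, with $v(r)=O(r)$, carrying a nonzero free wave which satisfies \eqref{pointwise} and is orthogonal to all eigenfunctions.
\end{enumerate}
\end{theorem}

Our last result concerns time-dependent potentials. It contains \cite[Theorem 1.3]{FGI} and lowers the threshold there, for instance from $4$ to $1/16$ on a star with three edges.

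\begin{theorem}\label{potential}
Let $\Gamma$ be a leafless tree with $\log v(r)=o(r^2)$. Let $V=V_1(x)+V_2(t,x)$ be complex-valued, with $V_1$ bounded and $|V_2(t,x)|\le Ce^{-\varepsilon|x|^2}$ for some $\varepsilon>0$. If $u\in C([0,1],L^2(\Gamma))$ solves \eqref{eq} away from the root and satisfies \eqref{decay} with $\alpha\beta>1/16$, then $u\equiv0$.
\end{theorem}

We do not know whether the lower limit \eqref{growth} suffices here, and we do not treat time-dependent perturbations with slower decay.

The proofs rest on the Fourier transform in time and on two kernel bounds that do not depend on the geometry of the tree. The constant enters through the fact that two discs in the complex time plane are disjoint exactly when $\alpha\beta>1/16$. We take this picture from the proof of the Euclidean HUP by Fern\'andez-Bertolin and Malinnikova \cite{FM}, whose treatment of tangent discs also guides the equality case. The weights in our Carleman inequality are the optimal decay rates found in \cite{EKPV2}.

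Section~\ref{prelim} introduces the kernels. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Theorems~\ref{regular}--\ref{graphs} in Section~\ref{secsharp}. Sections~\ref{seccarleman} and~\ref{secpot} deal with time-dependent potentials.

\section{Notations and Preliminaries}\label{prelim}

Unless otherwise stated, $\Gamma$ is a leafless tree with edges oriented away from $o$. We write $[x,y]$ for the geodesic from $x$ to $y$, and $\Gamma_x=\{y:x\in[o,y]\}$ for the branch beyond $x$. We always have $V=V_1(x)+V_2(t,x)$ with bounded terms, and we put
\[
M=\|V_1\|_\infty,\qquad \mu=1+\sqrt M .
\]
Functions in $H^1(\Gamma)$ are required to be continuous at the vertices. Since an infinite ray starts from every point, $\|g\|_\infty\le\|g\|_{H^1}$.

\subsection{The Fourier transform in time}
Let $\mathcal D$ be the space of continuous functions which are $H^2$ on the bounded parts of the edges and satisfy the Kirchhoff condition (the outgoing derivatives add up to zero) at all vertices other than $o$. A function $u\in C([0,1],L^2(\Gamma))$ solves \eqref{eq} away from the root if
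\[
\frac d{dt}\int_\Gamma u\varphi=i\int_\Gamma u\,(\varphi''+V\varphi)
\]
in the sense of distributions, for each $\varphi\in\mathcal D$ with compact support in $\Gamma\setminus\{o\}$.

For $\chi\in H^1(0,1)$ put $U_\chi=\int_0^1\chi u\,dt$. Testing first inside the edges and then near the vertices shows that $U_\chi\in\mathcal D$ and $\|U_\chi''\|_2\le C\|\chi\|_{H^1}$. So $\chi\mapsto U_\chi(x)$ is continuous. Since $H^1(0,1)$ is separable, almost every $x$ is \emph{generic}, meaning that $x$ is not a vertex, $u(\cdot,x)\in L^2(0,1)$, and $U_\chi(x)=\int_0^1\chi(t)u(t,x)\,dt$ for all $\chi$.

For a Lipschitz function $\chi$ on $[0,1]$, define a measure on $[0,1]\times\Gamma$ by $dF_\chi=F_\chi(ds,y)\,dy$, where
\[
F_\chi(ds,y)=i\chi(1)u(1,y)\,\delta_1(ds)-i\chi(0)u(0,y)\,\delta_0(ds)+(\chi V_2-i\chi')\,u(s,y)\,ds .
\]
For $\lambda\in\C$ let
\[
f(\lambda)=\int_0^1e^{i\lambda t}\chi(t)u(t)\,dt,\qquad h(\lambda)=\int e^{i\lambda s}F_\chi(ds,\cdot).
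\]
These are entire $L^2(\Gamma)$-valued functions, $f(\lambda)\in\mathcal D$, and an integration by parts in $t$ gives
\begin{equation}\label{stationary}
-f''-V_1f-\lambda f=h .
\end{equation}

Let $0\le\phi\le1$ be Lipschitz with compact support in $\Gamma\setminus\{o\}$. Test \eqref{stationary} with $\phi^2\bar f$, and use $\Re\big(f'(\phi^2\bar f)'\big)=|(\phi f)'|^2-\phi'^2|f|^2$ together with $\|\phi f\|_\infty\le\|\phi f\|_{H^1}$. This yields an inequality of Agmon type (compare \cite{HM}):
\begin{equation}\label{agmon}
\|\phi f\|_{H^1}^2\le2\int_\Gamma\big(\phi'^2+(\Re\lambda+M+1)\phi^2\big)|f|^2+\|h\|^2_{L^1(\supp\phi)} .
\end{equation}

\subsection{Two kernels}
Let $x$ be an interior point of an edge. On $\Gamma_x$ we solve $-S''-V_1S=\lambda S$ with $S(x)=0$ and $S'(x)=1$. At a vertex with $b$ children we keep $S$ continuous and give each child $1/b$ times the incoming derivative, so that the Kirchhoff condition holds. We call the solution $S(x,y;\lambda)$ and set it equal to zero for $y\notin\Gamma_x$. It is entire in $\lambda$. The next lemma is a tree counterpart of Ch\'ebli's representation of Sturm--Liouville eigenfunctions \cite{C}; see also \cite{DZ} for the propagation of Cauchy data along trees.

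\begin{lemma}\label{sine}
Let $y\in\Gamma_x$ and $d=|y|-|x|$. There is a measure $\nu$ on $[-d,d]$, independent of $k$ and of total variation at most $\cosh(\sqrt M d)$, such that
\[
S(x,y;k^2)=\int\frac{\sin ks}{k}\,d\nu(s).
\]
Consequently
\begin{equation}\label{Sbound}
|S|\le d\,e^{(|\Im k|+\mu)d},\qquad |\partial_yS|\le1+(|k|^2+M)\,d^2e^{(|\Im k|+\mu)d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S^0$ be the kernel for $V_1=0$, and let $\sigma$ be the arc length measured from a vertex with $b$ children. A function equal to $\sin k(c\pm\sigma)$ before the vertex continues on each child as
\[
\tfrac12\big(1+\tfrac1b\big)\sin k(c\pm\sigma)+\tfrac12\big(1-\tfrac1b\big)\sin k(c\mp\sigma).
\]
This is a convex combination. By induction, the representation holds for $S^0$ with a probability measure.

In general, $S(x,y)=S^0(x,y)-\int_{[x,y]}S(x,y')V_1(y')S^0(y',y)\,dy'$. We iterate this Volterra equation and multiply out by means of
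\[
\frac{\sin ks}k\,\frac{\sin ks'}k=\frac12\int_{-s'}^{s'}\frac{\sin k(s+\sigma)}k\,d\sigma .
\]
The $n$th term is then represented by a measure on $[-d,d]$ of total variation at most
\[
M^n\int_{0<s_1<\dots<s_n<d}(s_2-s_1)\cdots(d-s_n)\,ds_1\cdots ds_n=\frac{M^nd^{2n}}{(2n)!}.
\]
Summing gives $\nu$ and the first bound in \eqref{Sbound}. The second follows by integrating the equation along $[x,y]$, because $|S'|$ does not increase at the vertices.
\end{proof}

For the second kernel let $\Gamma$ be any tree and let $Z$ be a set of vertices of degree one. Let $H_0\ge0$ be the operator of the form $\int|g'|^2$ on $\{g\in H^1(\Gamma):g|_Z=0\}$. Since $\dist(k^2,[0,\infty))\ge(\Im k)^2$, the Green function
\[
G(x,\cdot\,;k^2)=(H_0-V_1-k^2)^{-1}\delta_x
\]
is a holomorphic function of $k$ for $\Im k>\sqrt M$, with values in the form domain.

\begin{lemma}\label{green}
Suppose that every geodesic issuing from $x$ can be prolonged to infinity or to a point of $Z$. If $\Im k>\sqrt M$ and $\tau'=\Im k-M/|k|$, then
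\[
|G(x,y;k^2)|\le\frac1{\tau'}\,e^{-\tau'd(x,y)} .
\]
If $\Gamma$ is regular, $x=o$, $Z=\emptyset$ and $V_1=0$, the right-hand side may be divided by $\sqrt{n(|y|)}$, where $n(r)$ is the number of points at distance $r$ from $o$.
\end{lemma}

\begin{proof}
Put $\psi=G(x,\cdot\,;k^2)$ and $J(r)=\int_{d(x,\cdot)>r}(|\psi'|^2+|k|^2|\psi|^2)$. Multiply the equation for $\psi$ by $\bar k\bar\psi$, integrate over $\{d(x,\cdot)>r\}$ and take imaginary parts. For almost every $r>0$ we obtain
\[
\tau'J(r)\le|k|\sum_{d(x,y)=r}|\psi(y)||\psi'(y)|\le-\tfrac12J'(r).
\]
Thus $J(r)\le J(0)e^{-2\tau'r}$. Integrating over all of $\Gamma$ instead gives $\tau'J(0)\le|k||\psi(x)|$.

Next, integrate $(|\psi|^2)'$ along a prolongation of $[x,y]$. This gives $|k||\psi(y)|^2\le J(d(x,y))$. For $y=x$ we deduce $|\psi(x)|\le1/\tau'$, hence $J(0)\le|k|/\tau'^2$, and the first claim follows. In the regular case $\psi$ is radial, and we can use $n(|y|)$ disjoint rays at once.
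\end{proof}

\subsection{Two discs}
Let $D\subset\C$ be compact and convex, and put $m_D(\lambda)=\max_{w\in D}|e^{i\lambda w}|$. If $W$ is entire and $|W|\le Nm_D$, its Borel transform
\[
\mathcal BW(z)=i\int_0^{\infty e^{i\theta}}W(\lambda)e^{-i\lambda z}\,d\lambda
\]
is holomorphic in $\C\setminus D$, determines $W$, and satisfies
\begin{equation}\label{borel}
|\mathcal BW(z)|\le N/\dist(z,D).
\end{equation}
Here one integrates along a ray on which $m_D(\lambda)|e^{-i\lambda z}|\le e^{-|\lambda|\dist(z,D)}$; see \cite[Chapter 5]{B}. The transform of $e^{i\lambda w}$ is $1/(z-w)$.

We shall use the discs
\[
D_0=\Big\{\Big|z-\frac i{8\alpha}\Big|\le\frac1{8\alpha}\Big\},\qquad D_1=\Big\{\Big|z-1-\frac i{8\beta}\Big|\le\frac1{8\beta}\Big\}.
\]
They are disjoint if $\alpha\beta>1/16$ and externally tangent if $\alpha\beta=1/16$. For $\lambda=k^2$ we have $(\Im k)^2=(|\lambda|-\Re\lambda)/2$, and therefore
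\begin{equation}\label{support}
m_{D_0}(\lambda)=e^{(\Im k)^2/4\alpha},\qquad m_{D_1}(\lambda)=|e^{i\lambda}|\,e^{(\Im k)^2/4\beta}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{secmain}

We first express $f(\lambda,x)$ through the values of $h$ beyond $x$, up to a very small error. Only one scale of the tree is involved. Put $\mathcal A_R=\{2R\le|y|\le2R+1\}$ and $\varrho_R(y)=\min\{1,(2R+1-|y|)_+\}$.

\begin{lemma}\label{volterra}
Let $R\to\infty$ along a sequence such that $\log v(3R)=o(R^2)$ and, for some $\gamma>0$,
\[
|F_\chi|\big([0,1]\times\{R\le|y|\le3R\}\big)\le e^{-\gamma R^2}.
\]
Let $x$ be an interior point of an edge. There is $c>0$ such that, for all large $R$ in the sequence and all $|\lambda|\le cR^2$,
\[
\|f(\lambda)\|_{H^1(\mathcal A_R)}\le e^{-cR^2},\qquad
\Big|f(\lambda,x)+\int_\Gamma\varrho_R(y)S(x,y;\lambda)h(\lambda,y)\,dy\Big|\le e^{-cR^2}.
\]
\end{lemma}

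\begin{proof}
Let $\eta=\min\{\gamma,1/108\}$ and $\sigma=\eta R$. We apply \eqref{agmon} with
\[
\phi(y)=\big(e^{-\sigma||y|-2R|}-e^{-\sigma R}\big)_+,\qquad\text{so that}\quad \phi'^2\le2\sigma^2\phi^2+2\sigma^2e^{-2\eta R^2}.
\]
We have $\|f(\lambda)\|_2\le Ce^{|\lambda|}$ and $\|h(\lambda)\|_{L^1(\supp\phi)}\le e^{|\lambda|-\gamma R^2}$, and $\phi\ge e^{-\sigma}/2$ on $\mathcal A_R$. On the circle $|\lambda|=6\sigma^2$ it follows that
\[
\log\|f(\lambda)\|_{H^1(\mathcal A_R)}\le6\eta^2R^2+O(R).
\]
On the third of this circle where $\Re\lambda\le-3\sigma^2$, we have $2\sigma^2+\Re\lambda+M+1\le0$, and the bound improves to $(6\eta^2-\eta)R^2+O(R)$.

The left-hand side is subharmonic in $\lambda$, and the arc has harmonic measure at least $1/9$ at each point of $|\lambda|\le3\sigma^2$. On this disc, therefore,
\[
\log\|f(\lambda)\|_{H^1(\mathcal A_R)}\le\big(6\eta^2-\tfrac\eta9\big)R^2+O(R)\le-\tfrac\eta{18}R^2+O(R).
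\]
Both $f$ and $S$ satisfy the vertex conditions in $\Gamma_x$, so Green's formula and \eqref{stationary} give
\[
f(\lambda,x)+\int_\Gamma\varrho_RSh=\int_{\mathcal A_R}\varrho_R'\,(Sf'-fS').
\]
By \eqref{Sbound}, the right-hand side is at most $v(3R)^{1/2}e^{C(1+|\lambda|^{1/2})R}\|f(\lambda)\|_{H^1(\mathcal A_R)}$ in modulus. It remains to take $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\chi=1$ and $V_2=0$. After decreasing $\alpha$ and $\beta$ slightly, we may assume that \eqref{decay} holds with $\alpha+\eta$ and $\beta+\eta$ for some $\eta>0$. Let $R\to\infty$ along a sequence for which $N_R=v(3R)$ satisfies $\log N_R=o(R^2)$. By H\"older's inequality,
\begin{equation}\label{holder}
\int_{|y|\le3R}\Big(e^{(\alpha+\eta)|y|^2}|u(0,y)|+e^{(\beta+\eta)|y|^2}|u(1,y)|\Big)dy\le CN_R .
\end{equation}
In particular Lemma~\ref{volterra} applies. Fix a generic point $x$ and put $g=u(\cdot,x)$. We show that $g=0$.

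\smallskip
\emph{Step 1: approximation of the Cauchy transform of $g$.} Define the entire functions
\[
W_0(\lambda)=i\int_\Gamma\varrho_RS(x,\cdot\,;\lambda)\,u(0),\qquad W_1(\lambda)=-ie^{i\lambda}\int_\Gamma\varrho_RS(x,\cdot\,;\lambda)\,u(1).
\]
By \eqref{Sbound}, \eqref{support} and \eqref{holder}, $|W_j|\le CN_R\,m_{D_j}$. By Lemma~\ref{volterra}, the difference $W=f(\cdot,x)-W_0-W_1$ satisfies $|W|\le e^{-cR^2}$ for $|\lambda|\le cR^2$. Also $|W|\le CN_Re^{b|\lambda|}$ everywhere, with $b$ independent of $R$. Its Borel transform
\[
\mathcal BW(z)=\int_0^1\frac{g(t)}{z-t}\,dt-\mathcal BW_0(z)-\mathcal BW_1(z)
\]
is holomorphic in $\Omega=\C\setminus(D_0\cup[0,1]\cup D_1)$, and \eqref{borel} gives
\begin{equation}\label{rough}
|\mathcal BW(z)|\le CN_R/\dist(z,\partial\Omega).
\end{equation}
For $|z|\ge b+1$, splitting the defining integral at $|\lambda|=cR^2$ gives the better bound $CN_Re^{-cR^2}$. Since the discs are disjoint, $\Omega$ is connected. The two-constants theorem now shows that, for every compact $K\subset\Omega$, there is $c_K>0$ such that
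\begin{equation}\label{small}
\sup_K|\mathcal BW|\le e^{-c_KR^2}\quad\text{for large }R.
\end{equation}

\smallskip
\emph{Step 2: recovery of $g$.} Let $t_0\in(0,1)$ be a Lebesgue point of $g$. Choose $\delta>0$ so small that the rectangle $Q=\{|\Re z-t_0|\le2\delta,\ |\Im z|\le\delta\}$ misses both discs. Put
\[
\psi(z)=\big(4\delta^2-(z-t_0)^2\big)e^{-m(z-t_0)^2},\qquad m=R\sqrt{\log N_R}.
\]
Then $\log N_R=o(m)$ and $m=o(R^2)$. We have $|\psi|\le C|\Im z|e^{-3m\delta^2}$ on the vertical sides of $Q$, and $|\psi|\le Ce^{m\delta^2}$ on the horizontal ones. The functions $\mathcal BW_j$ are holomorphic near $Q$, so the theorems of Fubini and Cauchy give
\[
2\pi i\int_{t_0-2\delta}^{t_0+2\delta}g\psi\,dt=\oint_{\partial Q}\psi\,\mathcal BW\,dz .
\]
Use \eqref{rough} on the vertical sides and \eqref{small} on the horizontal sides. The right-hand side is
\[
O\big(N_Re^{-3m\delta^2}+e^{m\delta^2-c_KR^2}\big)=o(m^{-1/2}).
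\]
But $\sqrt m\int_{t_0-2\delta}^{t_0+2\delta} g\psi\,dt\to4\delta^2\sqrt\pi\,g(t_0)$. Hence $g(t_0)=0$. Thus $u=0$ almost everywhere, and $u\equiv0$ by continuity in $t$.
\end{proof}

\section{Sharpness and general graphs}\label{secsharp}

\subsection{The heat kernel}
In the setting of Lemma~\ref{green}, take $V_1=0$. For $\Re\omega>0$ and $\tau>0$ the functional calculus gives
\[
(e^{-\omega H_0}\delta_x)(y)=\frac1{\pi i}\int_{\Im k=\tau}e^{-\omega k^2}G(x,y;k^2)\,k\,dk .
\]
Put $a=\Re\frac1{4\omega}$. Completing the square shows that
\[
\int_{\Im k=\tau}|ke^{-\omega k^2}|\,|dk|\le C(1+\tau)e^{\tau^2/4a}.
\]
With $\tau=2a\,d(x,y)+1$, Lemma~\ref{green} yields
\begin{equation}\label{heat}
|(e^{-\omega H_0}\delta_x)(y)|\le C_\omega\exp\Big(-d(x,y)^2\Re\frac1{4\omega}\Big).
\end{equation}
On a regular tree with $x=o$ and $Z=\emptyset$, there is an extra factor $n(|y|)^{-1/2}$. If $\omega=1/(4\alpha+i)$, then
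\begin{equation}\label{rates}
\Re\frac1{4\omega}=\alpha,\qquad\Re\frac1{4(\omega+i)}=\frac1{16\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{regular}]
One implication is Theorem~\ref{main}. For the other, note that $n$ is nondecreasing, so $n(r)\ge v(r)/r$. If \eqref{growth} fails, then $n(r)\ge e^{2cr^2}$ for some $c>0$ and all large $r$. Take $\omega=1/(1+i)$. By the improved form of \eqref{heat} and by \eqref{rates}, the nonzero free wave $\mathcal P_{\omega+it}$ satisfies \eqref{pointwise} with $\alpha=\beta=\frac14+c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
The first assertion follows from \eqref{heat} and \eqref{rates}. For the second, it suffices to show that a free wave satisfying \eqref{pointwise} and $\int_\Gamma u(0)=0$ vanishes.

Let $\mathcal E(\lambda)$ be the space of all solutions of $-\varphi''=\lambda\varphi$ which are continuous and satisfy the Kirchhoff condition at every vertex, including $o$. Using the rule at the vertices that defined $S$, we construct the solution $\Phi$ with value $1$ and zero derivatives at $o$. For each edge $\mathsf e$ we also construct the function $S_{\mathsf e}$ which starts with data $(0,1)$ at the beginning of $\mathsf e$ and is supported on $\mathsf e$ and its descendants.

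Subtracting generation by generation, we see that $\mathcal E(\lambda)$ is spanned by $\Phi$ and the differences $S_{\mathsf e}-S_{\mathsf e'}$, where $\mathsf e$ and $\mathsf e'$ have the same initial vertex. The convex combination in the proof of Lemma~\ref{sine} also holds for cosines. Hence $|\Phi|$ and $|kS_{\mathsf e}|$ are at most $e^{|\Im k||y|}$ when $\lambda=k^2$.

Let $\varphi(\cdot\,;\lambda)$ be one of the spanning functions, and put $W(\lambda)=\int_\Gamma u(0)\varphi$. Green's formula with the cutoff $\varrho_R$, together with the first estimate of Lemma~\ref{volterra}, gives $\int_\Gamma h\varphi=0$ for $\chi=1$. That is, $W(\lambda)=e^{i\lambda}\int_\Gamma u(1)\varphi$. Since $n$ is bounded, \eqref{pointwise} and \eqref{support} imply
\begin{equation}\label{both}
|W|\le C\min\{m_{D_0},m_{D_1}\},
\end{equation}
with an extra factor $|\lambda|^{-1/2}$ if $\varphi=S_{\mathsf e}-S_{\mathsf e'}$.

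Let $z_*$ be the point where the discs touch. As $\C\setminus(D_0\cup D_1)$ is connected, $\mathcal BW$ is holomorphic in $\C\setminus\{z_*\}$. Near $z_*$ we have $\max_j\dist(z,D_j)\ge c|z-z_*|^2$. By \eqref{borel}, the singularity is a pole of order at most two, so
\[
W(\lambda)=(c_0+c_1\lambda)e^{i\lambda z_*}.
\]
There is a ray on which $|e^{i\lambda z_*}|=m_{D_0}(\lambda)$. Hence \eqref{both} gives $c_1=0$, and also $c_0=0$ if $\varphi=S_{\mathsf e}-S_{\mathsf e'}$. If $\varphi=\Phi$, then $c_0=W(0)=\int_\Gamma u(0)=0$.

Thus $u(0)$ annihilates $\mathcal E(\lambda)$. For nonreal $\lambda$, the sum of $S(x,\cdot\,;\lambda)$ and the Green function of $-\Delta_\Gamma$ with pole $x$ belongs to $\mathcal E(\lambda)$. Therefore
\[
\big((-\Delta_\Gamma-\lambda)^{-1}u(0)\big)(x)=-\int_\Gamma S(x,y;\lambda)u(0,y)\,dy .
\]
The right-hand side, tested against any bounded function of compact support, is entire in $\lambda$. By Stone's formula, $u(0)=0$.
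\end{proof}

\subsection{Cycles and leaves}

\begin{proof}[Proof of Theorem \ref{graphs}]
(i) Choose a closed ball $B$ about $o$, with no vertex on its boundary, whose interior contains all cycles, leaves and exceptional vertices. Its complement consists of finitely many leafless trees, each attached to $B$ at one point. Taking that point as root preserves \eqref{decay} and \eqref{growth}. By Theorem~\ref{main}, $u(t)$ is supported in $B$ for $0\le t\le1$.

Since $H$ is bounded below, $u$ is holomorphic for $\Im t<0$ and continuous up to the real axis. So $u(t)$ is supported in $B$ for every real $t$. The closed span of these functions reduces $H$, and the resolvent is compact on it by Rellich's theorem. It is therefore spanned by eigenfunctions supported in $B$.

(ii) Let $\varphi_{-1}=0$ and $\varphi_j=e^{-j^3}$ for $j\ge0$. At each integer $j$ of $[0,\infty)$ attach a pendant edge of length $\ell_j\in(1,2)$, where
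\[
\tan(\pi\ell_j/2)=-(\varphi_{j-1}+\varphi_{j+1})/\varphi_j .
\]
With $\sigma$ the distance from $j$, define $\varphi$ on $[j,j+1]$ and on the $j$th pendant edge, respectively, by
\[
\varphi_j\cos\frac{\pi\sigma}2+\varphi_{j+1}\sin\frac{\pi\sigma}2,\qquad \varphi_j\,\frac{\cos(\pi(\ell_j-\sigma)/2)}{\cos(\pi\ell_j/2)} .
\]
The choice of $\ell_j$ is the Kirchhoff condition at $j$, so $\varphi$ is an eigenfunction with eigenvalue $\pi^2/4$. On these two edges $|\varphi|\le\varphi_{j-1}+\varphi_j+\varphi_{j+1}$, so $\varphi$ decays faster than any Gaussian. Since $\cos(\pi\ell_j/2)\ne0$, an eigenfunction with this eigenvalue is determined by its value at $0$. The eigenvalue is thus simple, and $e^{-i\pi^2t/4}\varphi$ is the required wave.

(iii) Let $L$ be irrational, with $L>2\sqrt{\max\{\alpha,\beta\}}$. Take vertices $x_j^0,x_j^+,x_j^-$ for $j\in\mathbb Z$, with root $x_0^0$. Join $x_j^0$ to $x_{j+1}^0$ and to $x_j^\pm$ by edges of length $1$, and join $x_j^\pm$ to $x_{j+1}^\pm$ by an edge of length $L$.

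The reflection exchanging $x_j^+$ and $x_j^-$ commutes with $\Delta_\Gamma$. On odd functions, $-\Delta_\Gamma$ acts as the operator $H_0$ of the comb with spine $(x_j^+)$ and Dirichlet leaves $Z=\{x_j^0\}$. Let $u$ be the odd extension of $e^{-(\omega+it)H_0}\delta_{x_0^+}$, where $\omega=1/(1+i)$. The distance from $x_0^+$ to $y$ within the comb is at least $L|y|-C$. By \eqref{heat} and \eqref{rates}, $u$ satisfies \eqref{pointwise}.

Since $u$ is odd, it remains to check that $H_0$ has no eigenvalue $k^2$. Clearly $k\neq0$. If $\sin k=0$, an eigenfunction vanishes at all $x_j^+$. It then vanishes on the spine, because $\sin kL\ne0$, and on the teeth by the Kirchhoff condition. If $\sin k\ne0$, it is determined by its values on the spine, where the Cauchy data in consecutive cells are related by a fixed invertible matrix. No nonzero orbit of such a matrix tends to zero in both directions.
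\end{proof}

\section{A Carleman Inequality}\label{seccarleman}

We work under the assumptions of Theorem~\ref{potential}. They are preserved when $\Gamma$ is replaced by $\Gamma_x$ with root $x$, and it suffices to prove the theorem on $\Gamma_x$ for generic $x$. We may therefore assume that the root has degree one, that $u(\cdot,o)\in L^2(0,1)$, and that $f(\lambda,o)=\int_0^1e^{i\lambda t}\chi(t)u(t,o)\,dt$. Fix $\delta>0$ smaller than the length of the first edge.

For $z$ in the upper half-plane $\C_+$ put
\[
a_z(t)=\frac14\Im\frac1{t-z}=\frac{\Im z}{4|t-z|^2}\le\frac1{4\Im z}.
\]
Let $\mathcal O_\chi$ be the set of $z\in\C_+$ such that
\[
\iint e^{(a_z(s)+\eta)|y|^2}\,d|F_\chi|(s,y)<\infty\quad\text{for some }\eta>0 .
\]
This set is open, and we assume in this section that it is not empty. It then contains all $z$ with large imaginary part. We denote by $\mathcal O_\chi^\infty$ the component that contains them.

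Let $x$ be generic with $|x|\ge\delta$. We have two formulas for $f(\lambda,x)$. First, letting $R\to\infty$ in Lemma~\ref{volterra} gives $f(\lambda,x)=-\int_\Gamma Sh$ for all $\lambda$.

For the second, let $G$ be the Green function with $Z=\{o\}$. Fix a smooth $\theta$ supported in $|y|\le\delta/2$ with $\theta(o)=1$. By \eqref{agmon}, $f(\lambda)\in H^1(\Gamma)$, so $f-f(\lambda,o)\theta$ is in the domain of $H_0$. For $\Im\sqrt\lambda>\sqrt M$ it follows that
\[
f(\lambda,x)=\int_\Gamma Gh+f(\lambda,o)\,G(x,*;\lambda),\qquad G(x,*;\lambda):=\int_\Gamma G(x,\cdot\,;\lambda)(\theta''+V_1\theta+\lambda\theta).
\]

We regard $*$ as an additional point, with $|*|=\delta$ and $S(x,*;\lambda)=0$. From now on $F_\chi$ also includes the finite measure $\chi(s)u(s,o)\,ds$ on $[0,1]\times\{*\}$. The two formulas become
\begin{equation}\label{two}
f(\lambda,x)=-\iint e^{i\lambda s}S(x,y;\lambda)\,dF_\chi,\qquad f(\lambda,x)=\iint e^{i\lambda s}G(x,y;\lambda)\,dF_\chi .
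\end{equation}
For $\Lambda\ge1$ let $\Sigma_\Lambda=\{k:\Im k\ge2\mu,\ |\Re k|\le\Lambda\Im k\}$. By Lemma~\ref{green},
\begin{equation}\label{Gbound}
|G(x,y;k^2)|\le\frac C{\Im k}\,e^{\mu(|x|+|y|)}\,e^{-\Im k\,||x|-|y||},\qquad k\in\Sigma_\Lambda,
\end{equation}
with $C=C(\Lambda,M,\delta)$. This includes $y=*$, because $|k|^2e^{-\delta\Im k/2}$ is bounded on $\Sigma_\Lambda$.

We now invert the Fourier transform along a horizontal line, using one formula on each side of a point $k^2$. This frequency splitting is in the spirit of the estimates with linear exponential weights in \cite{KPV}. For $t\ne0$ put
\[
E_k(t;x,y)=\frac1{2\pi}\int_{k^2-\infty}^{k^2}e^{-i\lambda t}G(x,y;\lambda)\,d\lambda-\frac1{2\pi}\int_{k^2}^{k^2+\infty}e^{-i\lambda t}S(x,y;\lambda)\,d\lambda .
\]

\begin{lemma}\label{fundamental}
For $k\in\Sigma_\Lambda$ these improper integrals converge and are holomorphic in $k$. With $C=C(\Lambda,M,\delta)$,
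\begin{equation}\label{Ebound}
|E_k(t;x,y)|\le C|t|^{-1/2}e^{\mu(|x|+|y|)}\big|e^{-ik^2t+ik(|x|-|y|)}\big| .
\end{equation}
Moreover, for almost every $t\in[0,1]$,
\begin{equation}\label{rep}
\chi(t)u(t,x)=\iint E_k(t-s;x,y)\,dF_\chi(s,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $k=\xi+i\tau$ and $\zeta=k^2$.

\emph{The first integral.} The function $(\Im\sqrt\lambda)^2=(|\lambda|-\Re\lambda)/2$ is convex, with gradient $(-\tau^2,\xi\tau)/|k|^2$ at $\zeta$. Hence
\[
(\Im\sqrt\lambda)^2\ge\tau^2+\frac\sigma{2(1+\Lambda^2)}\qquad\text{if }\lambda=\zeta+\sigma(-1+i\epsilon),\quad\sigma\ge0,\quad|\epsilon|\le\frac1{2\Lambda}.
\]
In particular $\sqrt\lambda$ stays in a sector $\Sigma_{\Lambda'}$ with $\Lambda'=\Lambda'(\Lambda)$. By \eqref{Gbound} and Jordan's lemma, we may turn the path into the ray with $\epsilon=-\operatorname{sign}(t)/(2\Lambda)$. The integral is then bounded by
\[
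Ce^{\mu(|x|+|y|)}e^{t\Im\zeta-\tau||x|-|y||}\int_0^\infty\sigma^{-1/2}e^{-\sigma|t|/2\Lambda}\,d\sigma,
\]
which is at most the right-hand side of \eqref{Ebound}.

\emph{The second integral.} By Lemma~\ref{sine}, it suffices to prove that for every $\zeta\in\C$ and every real $s$,
\begin{equation}\label{fresnel}
\Big|\int_\zeta^{\zeta+\infty}e^{-i\lambda t}\,\frac{\sin(s\sqrt\lambda)}{\sqrt\lambda}\,d\lambda\Big|\le C|t|^{-1/2}X,\qquad X=e^{t\Im\zeta+|s||\Im\sqrt\zeta|}.
\end{equation}
The identities $\erfc w=\frac2{\sqrt\pi}e^{-w^2}\int_0^\infty e^{-\sigma^2-2\sigma w}d\sigma$ and $\erfc w+\erfc(-w)=2$ give
\begin{equation}\label{erfc}
|\erfc w|\le|e^{-w^2}|\ \text{ if }\Re w\ge0,\qquad|\erfc w|\le2+|e^{-w^2}|\ \text{ for all }w.
\end{equation}
Let $\kappa_0^2=\zeta$ with $\Re\kappa_0\ge0$. The substitution $\lambda=\kappa^2$ reduces \eqref{fresnel} to the two integrals $\int_{\kappa_0}^{+\infty}e^{\pm i\kappa s-i\kappa^2t}d\kappa$. Their moduli are $\frac12\sqrt{\pi/|t|}\,|\erfc w_\pm|$, where
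\[
w_\pm=\sqrt{it}\,\Big(\kappa_0\mp\frac s{2t}\Big),\qquad|e^{-w_\pm^2}|\le X .
\]
If $X\ge1$, we use the second bound in \eqref{erfc}. If $X<1$, then $t\Im\kappa_0<0$ and $\Re\kappa_0>|s|/(2|t|)$. In that case $|\arg w_\pm|\le\pi/4$, and we use the first bound. This proves \eqref{fresnel} and \eqref{Ebound}.

Both integrands tend to zero at the relevant end of any horizontal strip. By Cauchy's theorem, the integrals are primitives in $\zeta$ of holomorphic functions, and so they are holomorphic.

\emph{The representation.} By Plancherel's theorem,
\[
\chi(t)u(t,x)=\lim_{N\to\infty}\frac1{2\pi}\int_{\zeta-N}^{\zeta+N}e^{-i\lambda t}f(\lambda,x)\,d\lambda\quad\text{in }L^2(0,1).
\]
Insert \eqref{two}, with $G$ to the left of $\zeta$ and $S$ to the right. The bounds above, applied also at $\zeta-N$ and $\zeta+N$, show that the truncated kernels are $O(|t-s|^{-1/2}e^{C|y|})$ uniformly in $N$, for fixed $k$ and $x$. Since $\mathcal O_\chi\ne\emptyset$, dominated convergence in $L^1(0,1)$ gives \eqref{rep}.
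\end{proof}

Averaging \eqref{rep} against a complex Gaussian in $k$ produces the weights $a_z$. The resulting constant does not depend on the tree.

\begin{lemma}[Carleman inequality]\label{carleman}
Let $\chi$ be supported in an interval $I\subset[0,1]$ of length $\ell$, and let $z\in\mathcal O_\chi^\infty$. Let $L\ge1$ be such that $\Im z\ge\ell/L$ and $|t-z|\le L\ell$ for $t\in I$. Then, for generic $x$ with $|x|\ge\delta$,
\[
\int_Ie^{a_z(t)|x|^2}|\chi(t)u(t,x)|\,dt\le C\sqrt\ell\iint e^{a_z(s)|y|^2+C|y|}\,d|F_\chi|(s,y),
\]
where $C=C(L,M,\delta)$.
\end{lemma}

\begin{proof}
Write $r=|x|$ and $\rho=|y|$. For distinct $t,s\in I$ define
\begin{gather*}
g(\kappa)=\exp\Big(i(t-z)\kappa^2-i\kappa r+\frac{ir^2}{4(t-z)}\Big),\\
N_z=\int_0^{i\infty}g(\kappa)\,d\kappa,\qquad K_z=\int_0^{i\infty}g(\kappa)E_{2i\mu+\kappa}(t-s;x,y)\,d\kappa .
\end{gather*}
In the sector $|\Re\kappa|\le L^2\Im\kappa$, estimate \eqref{Ebound} gives
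\begin{equation}\label{product}
|g(\kappa)E_{2i\mu+\kappa}(t-s;x,y)|\le C|t-s|^{-1/2}e^{-a_z(t)r^2+3\mu\rho+4\mu\ell|\kappa|}\big|e^{i(s-z)\kappa^2-i\kappa\rho}\big| .
\end{equation}
On the imaginary axis the last factor equals $e^{-|\kappa|^2\Im z+|\kappa|\rho}$. So $K_z$, like $N_z$, is holomorphic in $z\in\C_+$.

\smallskip
\emph{Step 1: an upper bound for $K_z$.} Write $s-z=|s-z|e^{-i\vartheta}$ with $0<\vartheta<\pi$. For $\arg\kappa$ between $\vartheta$ and $\pi/2$,
\[
\Re\big(i(s-z)\kappa^2\big)=-|s-z||\kappa|^2\sin(2\arg\kappa-\vartheta)\le-|\kappa|^2\Im z .
\]
We may therefore rotate the path to the ray $\kappa=\sigma/(2(s-z))$, $\sigma\ge0$, which lies in the sector above. On this ray $4\mu\ell|\kappa|\le2\mu L\sigma$, and the last factor in \eqref{product} equals $e^{a_z(s)(\rho^2-(\sigma-\rho)^2)}$. Furthermore,
\[
\int_0^\infty e^{2\mu L\sigma-a_z(s)(\sigma-\rho)^2}\frac{d\sigma}{2|s-z|}\le\sqrt{\frac\pi{\Im z}}\;e^{2\mu L\rho+\mu^2L^2/a_z(s)},
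\]
and $1/a_z(s)\le4L^3$. Thus
\begin{equation}\label{Kbound}
|K_z|\le C(\Im z)^{-1/2}|t-s|^{-1/2}e^{-a_z(t)r^2+a_z(s)\rho^2+C\rho}.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $N_z$.} Put $b=-i/(4(t-z))$, so that $\Re b=a_z(t)>0$. The same rotation, with $s=t$, gives
\[
N_z=\frac1{2(t-z)}\int_0^\infty e^{-b(\sigma-r)^2}d\sigma=\frac{\sqrt{\pi/b}}{2(t-z)}\Big(1-\frac12\erfc(r\sqrt b)\Big).
\]
By \eqref{erfc}, $|\erfc(r\sqrt b)|\le1$. Hence
\begin{equation}\label{Nbound}
|N_z|\ge\tfrac12\sqrt{\pi/|t-z|}.
\end{equation}

\smallskip
\emph{Step 3: continuation in $z$.} Suppose first that $\Im z$ is large. By \eqref{product} and the Gaussian decay of $F_\chi$, we may multiply \eqref{rep} by $g(\kappa)$, with $k=2i\mu+\kappa$, integrate along the imaginary axis, and use Fubini's theorem. We find
\begin{equation}\label{identity}
N_z\,\chi(t)u(t,x)=\iint K_z\,dF_\chi(s,y).
\end{equation}
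Estimate \eqref{Kbound} holds locally uniformly in $z\in\C_+$, with suitable values of $L$. Both sides of \eqref{identity} are therefore holomorphic $L^1(I)$-valued functions on $\mathcal O_\chi$, and the identity extends to $\mathcal O_\chi^\infty$.

Finally, insert \eqref{Kbound} and \eqref{Nbound}, and use $|t-z|/\Im z\le L^2$ and $\int_I|t-s|^{-1/2}dt\le4\sqrt\ell$.
\end{proof}

\section{Proof of Theorem \ref{potential}}\label{secpot}

We keep the notation and the reduction of Section~\ref{seccarleman}. Since $\log v(r)=o(r^2)$, the function $e^{C|y|-\eta|y|^2}$ belongs to every $L^p(\Gamma)$, for all $C,\eta>0$.

\smallskip
\emph{Step 1: decay faster than any Gaussian at interior times.} Take $\chi=1$ and consider
\[
\Omega_+=\{z\in\C_+:a_z(0)<\alpha,\ a_z(1)<\beta\}=\C_+\setminus(D_0\cup D_1).
\]
This set is connected because $\alpha\beta>1/16$. We claim that $\Omega_+\subset\mathcal O_1^\infty$.

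By \eqref{decay}, the parts of $F_1$ at $s=0$ and $s=1$ satisfy the condition defining $\mathcal O_1$ at every $z\in\Omega_+$. The part $V_2u$ satisfies it when $\Im z$ is large. So $\Omega_+\cap\mathcal O_1^\infty$ is open and not empty.

Let $z\in\Omega_+$ be a limit point of this set. Choose $z'\in\mathcal O_1^\infty$ with $a_z\le a_{z'}+\varepsilon/4$ on $[0,1]$. By Lemma~\ref{carleman}, the integral $\int_0^1e^{a_{z'}(s)|y|^2}|u(s,y)|\,ds$ is essentially bounded on $|y|\ge\delta$. Hence
\[
\int_\Gamma\int_0^1e^{(a_z(s)+\varepsilon/4)|y|^2}|V_2u|\,ds\,dy\le C+C\int_\Gamma e^{-\varepsilon|y|^2/2}\,dy<\infty .
\]
Thus $z\in\mathcal O_1$. Being a limit point of the component $\mathcal O_1^\infty$, it belongs to that component. The claim follows by connectedness.

For $t_0\in(0,1)$ and small $c>0$, the point $z=t_0+ic$ lies in $\Omega_+$, and $a_z(t)\ge1/(8c)$ for $|t-t_0|\le c$. Lemma~\ref{carleman} and a covering argument now give
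\[
\int_I\int_\Gamma e^{A|y|^2}|u(s,y)|\,dy\,ds<\infty
\]
for every $A>0$ and every compact interval $I\subset(0,1)$. Consequently $\mathcal O_\chi^\infty=\C_+$ whenever $\chi$ has compact support in $(0,1)$.

\smallskip
\emph{Step 2: shrinking the time interval.} Fix $t_0\in(0,1)$. For small $c>0$ write $a_c=a_{t_0+ic}$. Let $\chi_c$ be the piecewise linear function equal to $1$ for $|t-t_0|\le4c$ and to $0$ for $|t-t_0|\ge8c$. Put
\[
X(c)=\operatorname*{ess\,sup}_{|x|\ge\delta}\int_0^1e^{a_c(t)|x|^2}\chi_c(t)|u(t,x)|\,dt .
\]
Lemma~\ref{carleman} applies with $\ell=16c$ and $L=16$. In particular $X(c)<\infty$. On the support of $\chi_c'$ we have $\chi_{2c}=1$, $a_{2c}\ge\frac{17}{10}a_c$ and $a_c\ge1/(260c)$. Hence $a_{2c}-a_c\ge1/(400c)$ there.

We split $F_{\chi_c}$ into three parts: $\chi_cV_2u$ on $|y|\ge\delta$, the term $-i\chi_c'u$ on $|y|\ge\delta$, and the remainder, which is carried by $|y|<\delta$ and $y=*$. The Carleman inequality gives
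\[
X(c)\le C\sqrt c\,\Big(X(c)\int_\Gamma e^{C|y|-\varepsilon|y|^2}dy+\frac{X(2c)}c\int_\Gamma e^{C|y|-|y|^2/(400c)}dy+\frac{e^{\delta^2/4c}}c\Big),
\]
with $C$ independent of $c$. If $c\le c_0$ with $c_0$ small, the first term can be absorbed. Then $Y(c)=e^{-\delta^2/4c}X(c)$ satisfies
\[
Y(c)\le c^{-1}\big(Y(2c)+1\big).
\]
For $c_j=2^{-j}c_0$ this yields $Y(c_j)\le e^{O(j^2)}$. Since $a_c\ge1/(8c)$ for $|t-t_0|\le c$, we obtain, for almost every $x$ with $|x|\ge2\delta$,
\[
\frac1{2c_j}\int_{t_0-c_j}^{t_0+c_j}|u(t,x)|\,dt\le\frac{X(c_j)}{2c_j}\,e^{-\delta^2/2c_j}\le\exp\Big(O(j^2)-\frac{2^j\delta^2}{4c_0}\Big).
\]
The right-hand side tends to zero as $j\to\infty$, while the averages of $u$ over these intervals converge to $u(t_0)$ in $L^2(\Gamma)$. Hence $u(t_0)=0$ on $|x|\ge2\delta$. Since $\delta$ may be arbitrarily small and $t_0\in(0,1)$ is arbitrary, $u\equiv0$. \qed

\end{document}
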